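# Proper proximality is not a quasi-isometry invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does the large-scale geometry of a finitely generated group decide whether the group is properly proximal? This property is known to survive measure equivalence. We show that it does not survive quasi-isometry, even among finitely presented groups or among groups with the Haagerup property. We also determine which generalised Baumslag–Solitar groups are properly proximal.

## 0. Introduction

**Ishan–Peterson–Ruth theorem** [IPR24]. *A countable group measure equivalent to a properly proximal group is properly proximal.*

Let us recall the terms. A bounded real function $f$ on an infinite countable group $G$ is *slowly oscillating* if $f(xg)-f(x)\to0$ as $x\to\infty$, for each $g\in G$. A *mean at infinity* is a positive linear functional $\Phi$ on the slowly oscillating functions that has $\Phi(1)=1$ and kills the functions tending to zero. The group is *properly proximal* if no mean at infinity is invariant under left translations.

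Boutonnet, Ioana and Peterson [BIP21] introduced this class to prove rigidity theorems for von Neumann algebras. Their definition uses actions on compact spaces, and its equivalence with ours is shown in [BIP21, Section 4]. The class contains non-elementary hyperbolic groups, lattices in non-compact semisimple Lie groups [BIP21], and most mapping class groups [HHL20]. It contains no inner amenable group.

The theorem above answers Question 1(b) of [BIP21]. Its geometric counterpart seems to have remained open:

> *if a finitely generated group is quasi-isometric to a properly proximal one, must it be properly proximal?*

There is a reason to expect so. Slow oscillation depends only on the coarse geometry of $G$. If we allow all bounded functions in the definition, we get non-amenability, which is a quasi-isometry invariant.

Moreover, two familiar sources of counterexamples are useless here.

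- Groups with isomorphic Cayley graphs are lattices in one locally compact group. Hence they are measure equivalent, and the theorem above applies.
- Central extensions by $\mathbb Z$ show that property (T) is not geometric [BHV08, Section 3.6]. But a group with infinite centre is never properly proximal.

We prove that the answer is negative.

**Main theorem** (short form). *There is a properly proximal group quasi-isometric to an inner amenable group. The two groups can be chosen to have the Haagerup property, or to be finitely presented and torsion-free.*

The groups are written out in the last statement of the paper.

The closest earlier work is that of Carette [Car14], who showed that the Haagerup property and weak amenability are not quasi-isometry invariants. He exploited the fact that a non-amenable locally compact group can have a cocompact amenable subgroup, together with Whyte's quasi-isometries between graphs of free abelian groups [Car14, Appendix A]. We borrow this idea.

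Our first pair consists of lamplighter groups over a tree, and the quasi-isometry between them is constructed explicitly. Our second pair is Carette's own. What is new for it is the following criterion, valid in every rank:

> *a generalised Baumslag–Solitar group of rank $n$ is properly proximal if and only if its holonomy preserves no probability measure on the projective space $\mathbb P(\mathbb R^n)$.*

For $n=1$ the projective space is a point, which agrees with the inner amenability of the classical Baumslag–Solitar groups [Sta06]. Other criteria for groups acting on trees can be found in [DiK21].

We do not settle the analogous question for Ozawa's bi-exactness, a stronger property of non-amenable groups. Our properly proximal examples are not bi-exact.

## 1. Lemmata on trees and means

The first lemma produces the quasi-isometry. Covering a tree by lifts of another tree is an idea of Whyte [Car14, Appendix A]. Under our counting hypothesis it gives a bijection.

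**Sliding lemma.** *Let $\pi_i\colon X_i\to T$ $(i=1,2)$ be maps of trees taking edges to edges. Suppose that, for each ordered pair $(u,v)$ of adjacent vertices of $T$, every vertex of $X_i$ over $u$ has exactly $m_i(u,v)$ neighbours over $v$, where $2\le m_i(u,v)<\infty$ and*
$$m_1(u,v)+m_1(v,u)=m_2(u,v)+m_2(v,u).$$
*Then there is a bijection $\varphi$ from the vertices of $X_1$ to those of $X_2$ such that $\pi_2\varphi=\pi_1$ and both $\varphi$ and $\varphi^{-1}$ are 3-Lipschitz.*

*Proof.* Call a subtree $S\subseteq X_i$ a *sheet* if $\pi_i$ maps it isomorphically onto $T$, and write $S(u)$ for its vertex over $u$. Given a vertex $x$ and an edge $e$ at $x$, there is a sheet through $x$ that does not contain $e$. Indeed, lift $T$ edge by edge, moving away from $\pi_i(x)$. Since $m_i\ge2$, we can avoid $e$ at the first step.

The vertices of $X_i$ can be partitioned into sheets. Start with any sheet, and suppose that the sheets chosen so far span a subtree $Y$. For each edge $e$ leading from $Y$ to a vertex $x\notin Y$, add a sheet through $x$ avoiding $e$. The new sheets lie in distinct components of $X_i\setminus Y$. Together with $Y$ they span a subtree containing all neighbours of $Y$. Repeating this step exhausts $X_i$.

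Call an edge a *link* if it lies in none of the chosen sheets. Contracting each sheet to a point gives a tree $Z_i$ whose edges are the links. Label each link by the unoriented edge of $T$ beneath it. A link labelled $uv$ can meet a sheet $S$ only at $S(u)$ or $S(v)$. So each vertex of $Z_i$ meets exactly
$$(m_i(u,v)-1)+(m_i(v,u)-1)$$
edges labelled $uv$. This number does not depend on $i$. Therefore we can build a label-preserving isomorphism $Z_1\to Z_2$, $S\mapsto S'$, by working outwards from a pair of base vertices.

Put $\varphi(S(u))=S'(u)$. This is a bijection, $\pi_2\varphi=\pi_1$, and edges of sheets go to edges of sheets.

Consider a link joining $S(u)$ to $R(v)$. The sheets $S'$ and $R'$ are joined by a link labelled $uv$. Either it joins $S'(u)$ to $R'(v)$, or it is the middle edge of the path
$$S'(u),\ S'(v),\ R'(u),\ R'(v).$$
Thus $\varphi$ is 3-Lipschitz. By symmetry, so is $\varphi^{-1}$. ∎

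For a locally finite tree $T$, let $\overline T$ be the compact space of its vertices and ends. The next fact is standard.

**Tree lemma.** *Suppose that a group acts on a locally finite tree $T$ with abelian vertex stabilisers and preserves a probability measure on $\overline T$. Then the group is amenable.*

*Proof.* If the measure has no atoms, it is carried by the ends. The centre of the tripod spanned by three independent random ends is then a random vertex with an invariant law. So we may assume that there are atoms.

The heaviest atoms form a finite invariant set. Hence a subgroup of finite index fixes a vertex or an end. In the first case this subgroup is abelian. In the second, translation towards the end maps it to $\mathbb Z$, and the kernel is an increasing union of subgroups of vertex stabilisers, hence abelian. ∎

The last two lemmata recognise proper proximality and its failure. They are variants of arguments in [BIP21]. In both, $G$ is an infinite group with a finite symmetric generating set $\Sigma$.

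**Measure lemma.** *Let $G$ act on a compact space $K$ with no invariant probability measure. Suppose that to each $x\in G$ is assigned a finite positive measure $\nu_x$ on $K$, of mass $m(x)>0$, such that $m(x)\to\infty$ and*
$$\nu_{gx}(f)-\nu_x(f\circ g)=o(m(x)),\qquad \nu_{xg}(f)-\nu_x(f)=o(m(x)) \tag{1}$$
*as $x\to\infty$, for all $g\in\Sigma$ and $f\in C(K)$. Then $G$ is properly proximal.*

*Proof.* Taking $f=1$, we see that $m(gx)/m(x)$ and $m(xg)/m(x)$ tend to 1. Put $\widehat f(x)=\nu_x(f)/m(x)$. By (1), the function $\widehat f$ is slowly oscillating, and
$$\widehat f(gx)-\widehat{f\circ g}(x)\to0.$$
If $\Phi$ were an invariant mean at infinity, then $f\mapsto\Phi(\widehat f)$ would be an invariant probability measure on $K$. ∎

**Conjugation lemma.** *Suppose that non-empty finite sets $E_N\subset G$ are eventually disjoint from any given finite set, and that $|gE_Ng^{-1}\mathbin\triangle E_N|/|E_N|\to0$ for all $g\in\Sigma$. Then $G$ is inner amenable and not properly proximal.*

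*Proof.* Let $\Phi(f)$ be the limit, along a free ultrafilter, of the averages of $f$ over $E_N$. This is a conjugation-invariant mean on all bounded functions, and it kills those tending to zero. So $G$ is inner amenable.

If $f$ is slowly oscillating, then $f(gx)-f(gxg^{-1})\to0$, because $gx=(gxg^{-1})g$. Hence the restriction of $\Phi$ to the slowly oscillating functions is left-invariant. ∎

## 2. Proof of the main theorem

Let $T$ be the 4-regular tree, with vertex set $V$ and base vertex $o$. We let two free groups act on it.

- Regard $T$ as the Cayley graph of the free group $\langle x,y\rangle$, with $o=1$. The free group $F_8$ with basis $x_1,\dots,x_4,y_1,\dots,y_4$ acts through the homomorphism $x_j\mapsto x$, $y_j\mapsto y$.
- Regard $T$ as the tree of balls in $\mathbb Q_3$, with $o=\mathbb Z_3$. Each ball is joined to its three *children*, the maximal balls properly contained in it. The free group $F_6$ has basis $s_j,t_j$ $(j=0,1,2)$, and both $s_j$ and $t_j$ act as $z\mapsto3z+j$.

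For $k\in\{6,8\}$, let
$$W_k=\Bigl(\bigoplus_V\mathbb Z/2\Bigr)\rtimes F_k.$$
Its elements are pairs $(c,g)$, where $c\subset V$ is finite and $g\in F_k$. The product is $(c,g)(c',g')=(c\mathbin\triangle gc',\,gg')$. Both actions on $V$ are transitive, so $W_k$ is generated by the basis of $F_k$ and the *lamp* $\lambda=(\{o\},1)$.

Our first claim is that

> *$W_8$ and $W_6$ are bi-Lipschitz equivalent.*

The orbit map $g\mapsto go$ sends the Cayley tree of $F_k$ to $T$, taking edges to edges.

For $F_8$, a vertex over $u$ has four neighbours over each neighbour of $u$. For $F_6$, the generators $s_j$ and $t_j$ take $o$ to its $j$-th child, and all six inverse generators take $o$ to its parent. Since the action preserves inclusions of balls, a vertex over $u$ has two neighbours over each child of $u$ and six over the parent of $u$.

As $4+4=2+6$, the sliding lemma gives a 3-bi-Lipschitz bijection $\varphi\colon F_8\to F_6$ with $\varphi(g)o=go$ for all $g$. Consider the bijection
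$$W_8\to W_6,\qquad (c,g)\mapsto(c,\varphi(g)).$$
Right multiplication by $\lambda$ replaces $c$ by $c\mathbin\triangle\{go\}$. So this bijection and its inverse take $\lambda$-edges to $\lambda$-edges. They take the endpoints of any other edge to points at distance at most three. This proves the claim.

Next,

> *$W_6$ is inner amenable and not properly proximal, while $W_8$ is properly proximal.*

Put $o_r=3^{-r}\mathbb Z_3$. Each basis element of $F_6$ takes $o_r$ to $o_{r-1}$ for $r\ge1$, and the lamps commute with one another. Hence the sets
$$E_N=\{(\{o_r\},1):N\le r<2N\}$$
satisfy the hypothesis of the conjugation lemma in $W_6$.

For $w=(c,g)\in W_k$, let $S(w)$ be the vertex set of the smallest subtree of $T$ containing $c\cup\{o,go\}$. Let $I(w)$ be the vertex set of the segment $[1,g]$ in the Cayley tree of $F_k$. A bound on
$$m(w)=|S(w)|+|I(w)|$$
bounds the length of $g$ and confines $c$ to a ball around $o$. Therefore $m(w)\to\infty$.

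Now take $k=8$, and let $X$ be the Cayley tree of $F_8$. The group $W_8$ acts on $K=\overline T\sqcup\overline X$ through $F_8$. There is no invariant probability measure on $K$, by the tree lemma applied to $\langle x,y\rangle$ acting on $T$ and to $F_8$ acting on $X$.

Let $\nu_w$ be the counting measure on $S(w)\sqcup I(w)$. We check (1).

- Multiplying $w$ by $\lambda$ on either side changes neither $c\cup\{o,go\}$ nor $g$, and $\lambda$ acts trivially on $K$.
- Let $s$ be a basis element or its inverse. Then $S(ws)$ is obtained from $S(w)$ by replacing the spanning point $go$ with its neighbour $gso$. Likewise, $S(sw)$ is obtained from $sS(w)$ by replacing the spanning point $so$ with its neighbour $o$. In each case the two sets differ in at most two vertices. The same holds for the segments $I$.

Both differences in (1) are thus bounded, and the measure lemma applies.

The last claim about this pair is that

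> *both groups $W_k$ have the Haagerup property.*

We use the walls of Cornulier, Stalder and Valette [CSV12]. A *half-tree* is the vertex set of a component of $T$ with one edge removed. Let $\mathcal Z$ be the set of pairs $(H,E)$, where $H$ is a half-tree and $E\subset H$ is finite. The group $W_k$ acts on $\mathcal Z$ by
$$(c,g)(H,E)=(gH,\ gE\mathbin\triangle(c\cap gH)).$$
Put $B=\{(H,\varnothing):o\notin H\}$. For $w=(c,g)$, we have $wB=\{(H,c\cap H):go\notin H\}$.

If the edge bounding $H$ is not an edge of the subtree on $S(w)$, then $H$ contains $S(w)$ or misses it. Such an $H$ contributes nothing to $wB\mathbin\triangle B$, so this set is finite.

For an edge of that subtree, let $H$ be the side not containing $o$. Then $H$ meets $c\cup\{go\}$, so $(H,\varnothing)\in B\setminus wB$. Thus the cocycle $w\mapsto 1_{wB}-1_B\in\ell^2(\mathcal Z)$ has squared norm at least $|S(w)|-1$. Its direct sum with the usual proper cocycle of $F_k$ is proper, because $m(w)\to\infty$.

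We turn to finitely presented groups. A *generalised Baumslag–Solitar group of rank $n\ge1$* is the fundamental group $G$ of a finite graph of groups whose vertex and edge groups are all isomorphic to $\mathbb Z^n$. From now on, $T$ denotes its Bass–Serre tree, which is locally finite. Let $A=\mathbb Z^n\subset\mathbb R^n$ be the stabiliser of a vertex $o$.

All vertex stabilisers are commensurable with $A$, so they embed canonically in $A\otimes\mathbb Q$. Conjugation defines the *holonomy* $\rho\colon G\to\mathrm{GL}_n(\mathbb Q)$, which is trivial on vertex stabilisers.

Send the elements of the vertex groups to the corresponding translations of $\mathbb R^n$, and each stable letter $t$ to the linear map $\rho(t)$. This respects the defining relations. So $G$ acts on $\mathbb R^n$ by affine maps $z\mapsto\rho(x)z+v(x)$, where
$$v(xy)=v(x)+\rho(x)v(y),\qquad v(a)=a\quad(a\in A) \tag{2}$$
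(compare [CoV15]). Write $P=\mathbb P(\mathbb R^n)$. We prove the criterion announced in the introduction:

> *$G$ is properly proximal if and only if $\rho(G)$ preserves no probability measure on $P$.* $\qquad(*)$

Suppose first that there is no such measure. Then $G$ is non-amenable. By the tree lemma, $K=\overline T\sqcup P$ carries no invariant probability measure. Put
$$M(x)=\max(1,\|\rho(x)\|),\qquad \ell(x)=\log\Bigl(1+\frac{|v(x)|}{M(x)}\Bigr).$$
Let $\nu_x$ be the counting measure on the vertices of $[o,xo]$, plus an atom of mass $\ell(x)$ at the line $\mathbb Rv(x)$. The atom is absent if $v(x)=0$.

The mass $m(x)=d(o,xo)+1+\ell(x)$ tends to infinity. Indeed, a bound on $d(o,xo)$ confines $x$ to finitely many cosets $x_0A$. On each of them $\rho$ is constant, and $v(x_0a)=v(x_0)+\rho(x_0)a\to\infty$ as $a\to\infty$.

Fix $g\in G$. The segment $[o,xgo]$ differs from $[o,xo]$ in boundedly many vertices, and so does $[o,gxo]$ from $g[o,xo]$. The numbers $M(xg)$ and $M(gx)$ are within constant factors of $M(x)$. By (2), there is a constant $C$ with
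$$|v(xg)-v(x)|\le CM(x),\qquad |v(gx)-\rho(g)v(x)|\le CM(x).$$
These inequalities have two consequences.

- The differences $\ell(xg)-\ell(x)$ and $\ell(gx)-\ell(x)$ are bounded.
- As $\ell(x)\to\infty$, the angle between $v(xg)$ and $v(x)$ tends to zero, and so does the angle between $v(gx)$ and $\rho(g)v(x)$.

Every $f\in C(K)$ is uniformly continuous on $P$. Hence, for each $\varepsilon>0$, both differences in (1) are at most $\varepsilon\ell(x)+C_\varepsilon$ in absolute value, with $C_\varepsilon$ independent of $x$. The measure lemma shows that $G$ is properly proximal.

Conversely, suppose that $\rho(G)$ preserves a probability measure on $P$, and let $\sigma$ be its centrally symmetric lift to the unit sphere. Let $\mu_R$ be the law of $e^tu$, where $u$ has law $\sigma$ and $t$ is independent of $u$ and uniform on $[R,2R]$. The map $\rho(g)$ preserves the law of $u$ and shifts $t$ by a bounded function of $u$. Therefore
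$$\|\rho(g)_*\mu_R-\mu_R\|=O(1/R) \tag{3}$$
in total variation.

For $z\in\mathbb R^n$, let $[z]\in A$ be its coordinatewise integer part. Define a mean at infinity by
$$\Phi(f)=\lim_{R}\int f([z])\,d\mu_R(z),$$
where the limit is taken along a free ultrafilter on the positive integers.

Fix $g\in G$, and write $[z]=ab$, where $a$ lies in the finite-index subgroup $A\cap g^{-1}Ag$ and $b$ lies in a fixed finite transversal. Then $g[z]=(gag^{-1})gb$. The element $gag^{-1}=\rho(g)a$ of $A$ is at bounded distance from $\rho(g)z$. So
$$g[z]=[\rho(g)z]\cdot q,$$
with $q$ in a finite set depending only on $g$. For slowly oscillating $f$, this gives $f(g[z])-f([\rho(g)z])\to0$ as $z\to\infty$. Together with (3), it shows that $\Phi$ is left-invariant. This proves $(*)$.

Finally, consider the following two groups of rank two:
$$G_1=\langle a,b,h,p\mid ab=ba,\ hah^{-1}=a^2,\ hb^2h^{-1}=b,\ pap^{-1}=a,\ pbp^{-1}=ab\rangle,$$
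$$G_2=\langle G_1,e\mid eae^{-1}=b^{-1},\ ebe^{-1}=a\rangle.$$
They are torsion-free, since they act on trees with torsion-free stabilisers. Carette proved, using Whyte's theorem, that *$G_1$ and $G_2$ are quasi-isometric* [Car14, proof of Theorem 1].

In $G_1$, the elements $a,b,p$ commute with $a$, while $h$ conjugates $a$ to its square. So the conjugation lemma applies to the sets $E_N=\{a^{2^r}:N\le r<2N\}$.

In $G_2$, the holonomy $\rho(p)$ is a non-trivial unipotent matrix. The only probability measure on $P$ that it preserves is the point mass at the line $\mathbb Ra$, and $\rho(e)$ moves this line. By $(*)$, the group $G_2$ is properly proximal.

We have established the following.

**Main theorem.** *Proper proximality is not a quasi-isometry invariant of finitely generated groups. More precisely:*

1. *The groups $W_8=\bigl(\bigoplus_V\mathbb Z/2\bigr)\rtimes F_8$ and $W_6=\bigl(\bigoplus_V\mathbb Z/2\bigr)\rtimes F_6$ are bi-Lipschitz equivalent, and both have the Haagerup property. The first is properly proximal. The second is inner amenable and not properly proximal.*
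2. *Of the quasi-isometric, finitely presented, torsion-free groups $G_1$ and $G_2$, the group $G_2$ is properly proximal, while $G_1$ is inner amenable and not properly proximal.*
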